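# A sharp condensation transition for lattice photons with Ohmic dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the Bose-Hubbard model in which every site exchanges particles with an Ohmic bath, the low-energy model of a photonic lattice in a dye-filled microcavity. We prove that for any damping $\alpha>0$ and in any dimension $d\ge1$ the gas has a spontaneous condensate at large filling $\nu$, as soon as the ratio of hopping to repulsion exceeds $e^{-c_0\alpha\nu}$. This includes the one-dimensional chain. We also prove that the order parameter vanishes throughout the Mott lobes of the random-phase approximation, and that the compressibility is strictly positive both inside and outside them. Dissipation therefore removes the incompressible insulator, but the onset of condensation remains a phase transition and does not become a crossover.

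## I. Introduction

Quantum phase transitions are usually first understood in perfectly isolated models, although no experiment is isolated. An environment may only shift a phase boundary, but it may also destroy a phase or create a new one. When the environment is gapless, perturbation theory cannot always decide between these possibilities.

A standard test case is the superfluid-Mott-insulator transition of lattice bosons [1,2]. After the observation of photon condensation in a dye-filled cavity [3], de Leeuw, Onishchenko, Duine and Stoof studied this transition for photons that are absorbed and emitted by the dye [4]. Using mean-field theory and the random-phase approximation, they found that the Mott lobes shrink and become compressible. From the compressibility they concluded that the transition turns into a crossover.

Related work on one-dimensional systems points to a different conclusion. Renormalization-group and variational arguments predict that an Ohmic bath can stabilize true long-range order [5,6], and an exponentially small critical coupling was argued for superconducting islands on a metal [7]. Ribeiro *et al.* found by quantum Monte Carlo simulation that the dissipative Bose-Hubbard chain has an ordered phase and a distinct compressible Mott phase [8]. Cazalilla recently obtained these two phases from bosonization and perturbation theory [9].

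None of these works is a proof. The classic rigorous results on lattice condensation use reflection positivity and require hard-core bosons at half filling [10,11], while rigorous work on soft-core bosons has concentrated on the insulator [12]. Recent preprints establish order in the isolated dilute hard-sphere gas and in the Heisenberg ferromagnet [13], but in three or more dimensions. We know of no proof of condensation for the dissipative Bose-Hubbard model in any dimension.

In this article we give such a proof. First, in Sec. II we define the model and state the results. In Sec. III we show that there is no order in the lobes of Ref. [4]. In Sec. IV we derive correlation inequalities of Lee-Yang type, and in Sec. V we use them to prove condensation, which is our main result. In Sec. VI we bound the compressibility, and we close with a conclusion and outlook in Sec. VII.

## II. Photonic lattice coupled to an Ohmic bath

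### A. Model and results

We consider a $d$-dimensional periodic cubic lattice whose side $L\ge4$ is a power of two. With $n_x=a_x^\dagger a_x$, the Hamiltonian is

$$
\begin{aligned}
H={}&\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x-h(a_x+a_x^\dagger)\Big]-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+\mathrm{h.c.})\\
&+\sum_x\sum_{j=1}^J\Big[\omega_j(b_{xj}^\dagger b_{xj}+c_{xj}^\dagger c_{xj})-\lambda_j\big(a_x^\dagger(b_{xj}+\xi c_{xj}^\dagger)+\mathrm{h.c.}\big)\Big].
\end{aligned}\tag{1}
$$

The bosonic modes $b$ describe absorption and the modes $c$ describe emission, with relative strength $0\le\xi\le1$. For $\xi=0$ we omit the modes $c$. The field $h>0$ selects the phase of the condensate. Throughout, $U,\alpha,\omega_c>0$ and $\mu,t\ge0$. We take $\omega_j=j\omega_c/J$ and $\lambda_j^2=\alpha\omega_j\omega_c/\pi J$, so that the bath becomes Ohmic as $J\to\infty$, and we define

$$
\Sigma_0=(1+\xi^2)\sum_j\frac{\lambda_j^2}{\omega_j}=\frac{(1+\xi^2)\alpha\omega_c}{\pi},\qquad \nu=\frac{\mu+2dt+\Sigma_0}{U}.\tag{2}
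$$

For $\xi=1$ the bath gives the photons the local retarded self-energy $-\Sigma_0-i\alpha\Omega$ at small frequency $\Omega$. This is the low-energy form used in Ref. [4], with $\alpha=\alpha_{\rm lat}$ and $\Sigma_0=2dt\gamma$ in the notation used there. For $\xi=0$ we recover the model of Ref. [8].

We write $m=\langle a_x\rangle$ and $\rho=\langle n_x\rangle$ for ground-state averages. The spontaneous order parameter $m_*$ is the lower limit of $m$ as first $J\to\infty$, then $L\to\infty$, and finally $h\to0$.

**Result 1 (condensation).** *Let $d\ge1$ and $0<\delta<1$. There are constants $c_0=c_0(d,\delta)>0$ and $\nu_0=\nu_0(d,\delta,\alpha,\omega_c/U)$, the latter nonincreasing in $\alpha$, with the following property. Suppose that*

$$
\nu\ge\nu_0,\qquad t\ge Ue^{-c_0\alpha\nu}.\tag{3}
$$

*Then for every $L$, all sufficiently large $J$, and all $U/L\le h\le U$, we have $\rho=\nu+O(\sqrt\nu)$ and*

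$$
\langle a_x^\dagger a_y\rangle\ge m^2\ge(1-\delta)\nu\quad\text{for all }x,y.\tag{4}
$$

*In particular, $m_*^2\ge(1-\delta)\nu$.*

**Result 2 (Mott lobes).** *Let $U(g-1)<\mu<Ug$ for an integer $g\ge1$, and let*

$$
\chi_g=\frac{g+1}{Ug-\mu}+\frac{g}{\mu-U(g-1)}.
$$

*If $(2dt+\Sigma_0)\chi_g<1$, then $m_*=0$. More precisely,*

$$
m\le\frac{\chi_gh}{1-(2dt+\Sigma_0)\chi_g}.\tag{5}
$$

**Result 3 (compressibility).** *For $\mu>0$ and $h\le U$ we have $\partial\rho/\partial\mu\ge c_1\alpha$. The constant $c_1>0$ is independent of $L$, $J$ and $h$. It is uniform for bounded $\alpha$ and $t$, and for $U,\mu,\omega_c$ in compact subsets of $(0,\infty)$.*

### B. Exact relations

For finite $L$ and $J$, the operator $H$ has compact resolvent. In the basis of occupation numbers $\eta$ of all modes it is irreducible, with nonpositive off-diagonal elements. The ground state $\Psi(\eta)$ is therefore unique, strictly positive and translation invariant. By the usual Agmon estimate, all moments of the occupation numbers are finite. We shift $H$ so that $H\Psi=0$. Inequalities between vectors are meant pointwise in $\eta$, and $C$ denotes constants that depend only on $d$.

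Let $\phi_x=h+t\sum_{y\sim x}a_y+\sum_j\lambda_j(b_{xj}+\xi c_{xj}^\dagger)$. Commuting $H$ with the field operators gives

$$
(H+Un_x-\mu)a_x\Psi=\phi_x\Psi,\tag{6}
$$

$$
\begin{gathered}
(H+\omega_j)b_{xj}\Psi=\lambda_ja_x\Psi,\qquad (H-\omega_j)b_{xj}^\dagger\Psi=-\lambda_ja_x^\dagger\Psi,\\
(H+\omega_j)c_{xj}\Psi=\xi\lambda_ja_x^\dagger\Psi.
\end{gathered}\tag{7}
$$

For a cube $B$ we define $M_B=|B|^{-1}\sum_{x\in B}a_x$. Evaluating a double commutator, we obtain the sum rule

$$
\langle M_B\Psi,HM_B\Psi\rangle+\langle M_B^\dagger\Psi,HM_B^\dagger\Psi\rangle=\langle[M_B,[H,M_B^\dagger]]\rangle\le\frac{2U\rho-\mu}{|B|}.\tag{8}
$$

To estimate the density we use the unshifted Hamiltonian. The coherent state with $a_x=\sqrt\nu$, $b_{xj}=\lambda_j\sqrt\nu/\omega_j$ and $c_{xj}=\xi b_{xj}$ has energy per site at most $-U\nu^2/2$. Completing the squares in the bath and hopping terms shows that the ground-state energy per site is at least $U(\rho^2-\rho)/2-U\nu\rho-\Sigma_0-2h\sqrt\rho$. For $h\le U$ it follows that $(\rho-\nu)^2\le\rho+2\nu+4\sqrt\rho$, and hence

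$$
|\rho-\nu|\le C(1+\sqrt\nu).\tag{9}
$$

Finally, let $\mathbb P$ and $\mathbb E$ refer to the probability distribution $\Psi(\eta)^2$. We write $\eta\pm x$ for the configuration with one photon more or less at site $x$, and define

$$
w_x(\eta)=\frac{(a_x\Psi)(\eta)}{\Psi(\eta)},\qquad w_x^*(\eta)=\frac{(a_x^\dagger\Psi)(\eta)}{\Psi(\eta)}=\frac{\eta_x}{w_x(\eta-x)}.\tag{10}
$$

Here $w_x^*=0$ if $\eta_x=0$. We have $\mathbb Ew_x=m$ and $\mathbb Ew_x^2=\rho$. Averages of these functions over a cube are denoted by $w_B$ and $w_B^*$.

For a real function $F$, the energy $\langle F\Psi,HF\Psi\rangle$ is the sum over unordered pairs of configurations of $|H_{\eta\eta'}|\Psi(\eta)\Psi(\eta')[F(\eta)-F(\eta')]^2$. Dropping the bath terms gives

$$
\langle F\Psi,HF\Psi\rangle\ge t\sum_{\langle xy\rangle}\mathbb E\big[w_xw_y(F(\eta+x)-F(\eta+y))^2\big]+h\sum_x\mathbb E\big[w_x(F(\eta+x)-F(\eta))^2\big].\tag{11}
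$$

## III. Absence of order in the Mott lobes

We start with Result 2, which needs only the positivity of $\Psi$. We fix a site and suppress its label. Let $e(n)=U(n-1)-\mu$, and define

$$
s(n)=\frac1{e(g+1)}\ \text{ for }n>g,\qquad s(n)=\frac1{e(g)}\ \text{ for }n\le g.
$$

The function $s$ is nondecreasing, and $s(n)e(n)\ge1$ for all $n$. The identity $\langle[H,a\,s(n)]\rangle=0$ reads

$$
\langle a\,s(n)e(n)\rangle=\big\langle\phi\,[(n+1)s(n+1)-ns(n)]\big\rangle+\big\langle\phi^\dagger a^2[s(n-1)-s(n)]\big\rangle.\tag{12}
$$

The vector $\Psi$ and the matrices $a$ and $\phi$ have nonnegative entries. Thus the left-hand side is at least $m$, and the last term is nonpositive. The first square bracket equals $\chi_g$ at $n=g$ and is smaller for all other $n$. Therefore $m\le\chi_g\langle\phi\rangle$. By Eq. (7), $\langle\phi\rangle=h+(2dt+\Sigma_0)m$, and Eq. (5) follows.

The region $(2dt+\Sigma_0)\chi_g<1$ is precisely the lobe that follows from the Gaussian theory of Ref. [4]. That lobe is thus a rigorous inner bound on the disordered phase.

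## IV. Correlation inequalities

To treat the ordered phase we need control of fluctuations around $m$. We obtain it from the location of the zeros of the ground state. Such zero-freeness is well known for quantum spins [14] and has recently been used for ground-state problems [15]. Its use for bounding cumulants goes back to Newman [16].

### A. Zeros of the ground state

We assign the sign $\sigma_i=+$ to the modes $a$ and $b$, and $\sigma_i=-$ to the modes $c$. A real polynomial $G(\zeta)$ is called *stable* if it vanishes identically or has no zero with $\sigma_i\,\mathrm{Im}\,\zeta_i>0$ for all $i$. We use the following standard facts [17–19].

1. Stability is preserved by products, differentiation, real translations, and setting variables to real values. A polynomial that is a locally uniform limit of stable polynomials is stable.
2. The operator $\exp(s\,\partial_i\partial_j)$ with $s\ge0$ and $\sigma_i\ne\sigma_j$ preserves stability.
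3. Stability is preserved if the coefficient of $\zeta_i^k$ is multiplied by $e^{-sk^2+s'k}$ with $s\ge0$ and $s'$ real. The same holds for the multiplier $N(N-1)\cdots(N-k+1)/N^k$, with $N$ a positive integer.
4. At real points a stable polynomial obeys $\sigma_i\sigma_j(\partial_iG\,\partial_jG-G\,\partial_i\partial_jG)\ge0$, also for $i=j$.

Let $\mathcal S$ be the set of vectors $\Phi$ whose Bargmann function $f(\zeta)=\sum_\eta\Phi(\eta)\zeta^\eta/\sqrt{\eta!}$ is a locally uniform limit of stable polynomials. This set is closed in norm. Applying the second multiplier of fact 3 in every variable turns $f$ into a stable polynomial $f_N$. These multipliers lie in $[0,1]$ and tend to one. Hence $f_N\to f$ in norm, and every finite moment of the occupation numbers converges as well.

We now show that $\Psi\in\mathcal S$. We split $H=H_1+H_2$ with $H_1=\sum_x[Un_x(n_x-1)/2-\mu_1n_x]$, where $\mu_1$ is so large that the quadratic part of $H_2$ is positive definite. Both operators are bounded below. By fact 3, $e^{-\tau H_1}$ preserves $\mathcal S$.

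The operator $e^{-\tau H_2}$ has a Gaussian kernel. Up to a positive constant, it maps a polynomial $f$ to

$$
e^{\zeta\cdot V\zeta/2+\beta\cdot\zeta}\,\big[e^{\partial\cdot V\partial/2+\beta\cdot\partial}f\big](D\zeta),\tag{13}
$$

with $\beta$ real. The matrices $V$ and $D$ do not depend on $h$, since $h$ can be removed by a displacement. At $h=0$ they are proportional to the pair-creation and one-particle matrix elements of $e^{-\tau H_2}$. They are therefore nonnegative, and $D_{ii}>0$. Conservation of $\sum_i\sigma_i\eta_i$ at $h=0$ implies that $V$ connects only opposite signs and $D$ only equal signs.

The substitution $\zeta\to D\zeta$ thus preserves the half-planes, and the second factor in Eq. (13) is stable by facts 1 and 2. The first factor is a limit of products of the stable polynomials $1+V_{ij}\zeta_i\zeta_j/N$ and $1+\beta_i\zeta_i/N$. So the bounded operator $e^{-\tau H_2}$ preserves $\mathcal S$. By the Trotter formula, so does $e^{-\tau H}$. Applying it to the vacuum and letting $\tau\to\infty$ gives $\Psi\in\mathcal S$.

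### B. Monotonicity and moments

From now on $f$ is the Bargmann function of $\Psi$. Each inequality below is first derived for $f_N$ and then passed to the limit.

Since $w_x(\eta)=\partial_xG(0)/G(0)$ with $G=\partial^\eta f$, fact 4 gives

$$
w_x(\eta+y)\le w_x(\eta)\quad\text{for all sites }x,y.\tag{14}
$$

By Eq. (10), we also have $w_x^*(\eta-y)\le w_x^*(\eta)$. Applying the field operators one at a time then yields

$$
0\le M_B^k\Psi\le w_B^k\Psi,\qquad0\le(M_B^\dagger)^k\Psi\le(w_B^*)^k\Psi.\tag{15}
$$

The generating function of the normal-ordered correlations of all modes is

$$
Z(\zeta,\zeta')=\exp\Big(\sum_i\partial_{\zeta_i}\partial_{\zeta_i'}\Big)f(\zeta)f(\zeta'),
$$

where $\zeta$ couples to creation operators and $\zeta'$ to annihilation operators. Since $f$ is real, fact 2 shows that $Z$ is stable with signs $\sigma$ for $\zeta$ and $-\sigma$ for $\zeta'$. Fact 4 gives

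$$
\langle a_xa_y\rangle\le m^2\le\langle a_x^\dagger a_y\rangle.\tag{16}
$$

Next, let $M_1$ and $M_2$ be nonnegative linear combinations of the annihilators $a$ and $b$. Write $\tilde M_i=M_i-\langle M_i\rangle$, and let $p\ge\|\tilde M_i^\dagger\Psi\|^2$ for $i=1,2$. We claim that any product $O$ of $k$ operators chosen from $\tilde M_i$ and $\tilde M_i^\dagger$ satisfies

$$
|\langle O\rangle|\le C_k\,p^{k/2},\tag{17}
$$

where $C_k$ depends only on $k$.

To see this, take $Y=u_1M_1^\dagger+u_2M_2^\dagger-u_3M_1-u_4M_2$ with $u\in[0,1]^4$. Stability of $Z$ implies that $\langle{:}e^{sY}{:}\rangle=\prod_i(1+r_is)$ with real $r_i$. The cumulants are $\kappa_k=(-1)^{k-1}(k-1)!\sum_ir_i^k$, so that $|\kappa_k|\le(k-1)!\,|\kappa_2|^{k/2}$ for $k\ge2$. The Cauchy-Schwarz inequality gives $|\kappa_2|\le16p$.

Thus the centered normal-ordered $k$th moment of $Y$ is at most $C_kp^{k/2}$ in modulus. It is a polynomial in $u$, so its coefficients obey a bound of the same form. This proves Eq. (17) for normal-ordered products. Other orderings only add commutators, and $|[M_i,M_j^\dagger]|\le p$.

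## V. Condensation

The idea of the proof is as follows. The bath freezes the phase of a block of side $\ell$ for a time that is exponential in $\alpha\nu\ell^d$. We show that neighboring blocks lock their phases in a much shorter time, whose logarithm grows only as $\sqrt\ell\ln\ell$. The order then passes from each scale to the next.

For a cube $B$ of side $\ell=1,2,4,\dots,L$, we measure the phase fluctuations by

$$
A_B=M_B^\dagger-M_B,\qquad p_\ell=\|A_B\Psi\|^2.
$$

By Eq. (16), $\langle\tilde M_B^2\rangle\le0$, and therefore

$$
p_\ell\ge\|\tilde M_B\Psi\|^2+\|\tilde M_B^\dagger\Psi\|^2\ge2\|\tilde M_B\Psi\|^2.\tag{18}
$$

In particular, Eq. (17) applies with $p=p_\ell$ to any two cubes of side $\ell$. Throughout this section we assume Eq. (3) and $h\le U$. It suffices to treat small $\delta$, and we take $\nu_0$ so large that $|\rho-\nu|\le\delta\nu/2$.

### A. Fast fluctuations

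We first bound $p_\ell$ by means of the field. Since $\langle F\Psi,A_B\Psi\rangle=|B|^{-1}\sum_{x\in B}\mathbb E[w_x(F(\eta+x)-F(\eta))]$, Eq. (11) gives

$$
\langle F\Psi,A_B\Psi\rangle^2\le\frac{m}{h|B|}\langle F\Psi,HF\Psi\rangle.
$$

We choose $F\Psi=A_B\Psi$, whose energy is at most $4U\rho/|B|$ by Eq. (8). Then

$$
p_\ell\le2\ell^{-d}(U\rho m/h)^{1/2}\le C\ell^{-d}\nu^{3/4}(U/h)^{1/2}.\tag{19}
$$

We next derive a bound that is uniform in $h$. Let $\Pi_s$ project on energies in $[s,2s)$, where $s\ge2\omega_c/J$, and put $\Omega=\min(s/2,\omega_c)$. We define

$$
\hat b=\frac1{|B|}\sum_{x\in B}\sum_{\omega_j\le\Omega}\lambda_jb_{xj},\qquad W=\sum_{\omega_j\le\Omega}\lambda_j^2\ge\frac{\alpha\Omega^2}{4\pi}.
$$

On the range of $\Pi_s$ we have $0<H\pm\omega_j\le3s$ for these modes. Equation (7) therefore implies

$$
\|\Pi_s\hat b\Psi\|\ge\frac W{3s}\|\Pi_sM_B\Psi\|,\qquad\|\Pi_s\hat b^\dagger\Psi\|\ge\frac W{3s}\|\Pi_sM_B^\dagger\Psi\|.
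$$

On the other hand, the energies of $\hat b\Psi$ and $\hat b^\dagger\Psi$ add up to $\langle[\hat b,[H,\hat b^\dagger]]\rangle\le\Omega W/|B|$. Combining these facts gives

$$
\|\Pi_sA_B\Psi\|^2\le\frac{18s\Omega}{W|B|}\le\frac{C}{\alpha|B|}\max(1,s/\omega_c).\tag{20}
$$

Let $\Pi$ project on energies at most $E$, with $E\ge2\omega_c/J$. We sum Eq. (20) over dyadic windows from $E$ to $\omega_c\sqrt\nu$, and use Eq. (8) for higher energies. With $\ln^+=\max(\ln,0)$, the result is

$$
\|(1-\Pi)A_B\Psi\|^2\le\frac C{\ell^d}\Big[\frac1\alpha\ln^+\frac{\omega_c}E+\Big(\frac1\alpha+\frac U{\omega_c}\Big)\sqrt\nu\Big].\tag{21}
$$

The weight above $E$ thus grows only logarithmically as $E\to0$.

### B. Adding and removing a photon

We now assume that at some value of $h$

$$
p_\ell\le\delta\nu\,\ell^{-1/4}\quad\text{for all }\ell=1,2,4,\dots,L.\tag{22}
$$

We will show that the same bound then holds with $\delta/2$ in place of $\delta$. By Eq. (18), $\rho-m^2\le p_1/2$, so that

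$$
m^2\ge(1-\delta)\nu\ge\nu/2.\tag{23}
$$

Moreover, Eq. (17) gives $\langle n_x^4\rangle\le C\nu^4$.

We fix $\ell<L$ and a cube $B^+$ of side $2\ell$. We partition $B^+$ into cubes $Q$ of side $r$, the smallest power of two with $r\ge\sqrt\ell$. We also set

$$
q=\nu\ell,\quad\bar n=q^{d+2},\quad\theta=Uq^{4d+8},\quad\varepsilon_0=\tfrac12(t/\theta)^{dr},\quad\varepsilon=\varepsilon_0/\bar n.\tag{24}
$$

Note that $t\le U\nu\le\theta$. Let $\mathcal X$ be the set of configurations $\eta$ for which some $z\in B^+$ has either $w_z(\eta)<\varepsilon$, or $\eta_z\ge1$ and $w_z(\eta-z)>1/\varepsilon$. On $\mathcal X$ it is exceptionally costly to add or remove a photon somewhere. We show in three steps that

$$
\mathbb P(\mathcal X)\le C\big(\delta^4\ell^{-1/2}+q^{-2}\big).\tag{25}
$$

First, we show that each cube $Q$ is likely to contain a site where a photon is easily added and a site where one is easily removed. Put $k=8d+4$, and take $\nu_0$ so large that $m\ge4k$. If $w_Q(\eta)<1$, Eq. (15) gives

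$$
\big[(1-M_Q/m)^k\Psi\big](\eta)\ge\big[2-(1+1/m)^k\big]\Psi(\eta)\ge\tfrac12\Psi(\eta).
$$

By Eqs. (17) and (22), it follows that

$$
\mathbb P(w_Q<1)\le4m^{-2k}\|\tilde M_Q^k\Psi\|^2\le C\delta^k\ell^{-k/8}.
$$

The same argument with $M_Q^\dagger$ bounds $\mathbb P(w_Q^*<1)$. There are at most $(2\ell)^d$ cubes. In addition, the probability that $\eta_x>\bar n$ for some $x\in B^+$ is at most $(2\ell)^d\rho/\bar n\le Cq^{-2}$. Outside a set whose probability obeys the bound in Eq. (25), every cube $Q$ therefore contains sites $x$ and $y$ with

$$
w_x(\eta)\ge1,\qquad\eta_y\ge1,\qquad w_y(\eta-y)\le\bar n.\tag{26}
$$

Second, we compare different sites in the same cube. The operator $S_z=\theta(H+Un_z+\theta)^{-1}$ is a positivity-preserving contraction. Since $\mu\ge0$, Eq. (6) implies $a_z\Psi\ge(t/\theta)S_za_{z'}\Psi$ for every neighbor $z'$ of $z$. We iterate this along a path of at most $dr$ steps from $z$ to $x$, and obtain

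$$
a_z\Psi\ge2\varepsilon_0\,Sa_x\Psi,
$$

where $S$ is the product of the operators $S_{z'}$ along the path. For each factor, Eq. (8) gives

$$
\|(1-S_{z'})a_x\Psi\|^2\le\theta^{-1}\langle a_x\Psi,(H+Un_{z'})a_x\Psi\rangle\le CU\nu^2/\theta.
$$

By telescoping, $\|(1-S)a_x\Psi\|^2\le Cr^2U\nu^2/\theta$. Wherever $w_z<\varepsilon_0w_x$, we must have $Sa_x\Psi<a_x\Psi/2$. Hence, for any two sites $x$ and $z$ in $Q$,

$$
\mathbb E\big[w_x^2\,\mathbf 1(w_z<\varepsilon_0w_x)\big]\le4\|(1-S)a_x\Psi\|^2\le Cq^{-4d-6}.\tag{27}
$$

Third, we combine these two statements. For a given pair $x,z$, Eq. (27) shows that the event $w_x\ge1$ and $w_z<\varepsilon_0$ has probability at most $Cq^{-4d-6}$. This settles the addition of a photon.

For removal, let $y$ be as in Eq. (26), and let $z\ne y$ be an occupied site in the same cube. Put $\eta'=\eta-y-z$. Evaluating $(a_ya_z\Psi)(\eta')$ in both orders gives

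$$
w_z(\eta-z)=w_y(\eta-y)\frac{w_z(\eta')}{w_y(\eta')},\qquad\sqrt{\eta_y\eta_z}\,\Psi(\eta)=w_y(\eta-y)\,w_z(\eta')\,\Psi(\eta').
$$

The first identity shows that $w_z(\eta-z)\le1/\varepsilon$ unless $w_y(\eta')<\varepsilon_0w_z(\eta')$. The second shows that $\mathbb P(\eta)\le\bar n^2w_z(\eta')^2\,\mathbb P(\eta')$. By Eq. (27), the exceptional event for a given pair $y,z$ has probability at most $C\bar n^2q^{-4d-6}$. Summing over at most $(2\ell)^{2d}$ pairs gives $Cq^{-2}$, which proves Eq. (25).

### C. Phase locking

Let $B$ and $B'$ be two of the $2^d$ cubes of side $\ell$ that make up $B^+$. We consider the current

$$
I=M_B^\dagger M_{B'}-M_{B'}^\dagger M_B=m(A_B-A_{B'})+\tilde M_B^\dagger\tilde M_{B'}-\tilde M_{B'}^\dagger\tilde M_B.
$$

By Eq. (17), the last two terms acting on $\Psi$ have norm at most $Cp_\ell$. Therefore

$$
\|\Pi(A_B-A_{B'})\Psi\|^2\le\frac C\nu\big(\|\Pi I\Psi\|^2+p_\ell^2\big).\tag{28}
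$$

We bound the current by moving a photon along a path, in the spirit of the path method for Markov chains [20]. Let $F\Psi$ be a real unit vector in the range of $\Pi$. For $x\in B$ and $y\in B'$,

$$
\langle F\Psi,(a_x^\dagger a_y-a_y^\dagger a_x)\Psi\rangle=\mathbb E[w_xw_y\Delta],\qquad\Delta=F(\eta+x)-F(\eta+y).\tag{29}
$$

We call $\eta$ good if $w_z(\eta)\ge\varepsilon$ for all $z\in B^+$ and $\min(w_x,w_y)\le1/\varepsilon$. Otherwise we call it bad.

For good configurations, we write $\Delta$ as a sum of differences along a path in $B^+$ of at most $2d\ell$ bonds. Equation (11) then gives $\mathbb E[\mathbf 1_{\rm good}\Delta^2]\le2d\ell E/(t\varepsilon^2)$. Also $w_xw_y\le(w_x+w_y)/\varepsilon$. The good configurations thus contribute at most $C\varepsilon^{-2}(\nu\ell E/t)^{1/2}$ to Eq. (29).

If $\eta$ is bad, then both $\eta+x$ and $\eta+y$ belong to $\mathcal X$. This follows from the definition of $\mathcal X$ and the monotonicity in Eq. (14). We use $w_x(\eta)\Psi(\eta)=\sqrt{\eta_x+1}\,\Psi(\eta+x)$ and the Cauchy-Schwarz inequality to find

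$$
\begin{aligned}
\mathbb E\big[\mathbf 1_{\rm bad}\,w_xw_y|F(\eta+x)|\big]^2&\le\mathbb E\big[\mathbf 1_{\rm bad}\,w_y^2(\eta_x+1)\big]\\
&\le\mathbb E\big[\mathbf 1_{\mathcal X}\,\eta_y(\eta_x+1)\big]\le C\nu^2\,\mathbb P(\mathcal X)^{1/2}.
\end{aligned}
$$

The term with $F(\eta+y)$ is bounded in the same way. Averaging over $x$ and $y$, and maximizing over $F$, we obtain

$$
\|\Pi I\Psi\|^2\le C\Big[\frac{\nu\ell E}{t\varepsilon^4}+\nu^2\,\mathbb P(\mathcal X)^{1/2}\Big].\tag{30}
$$

We now choose $E=t\varepsilon^4/q^2$. This energy does not depend on $h$ or $J$, so the condition $E\ge2\omega_c/J$ holds for all $\ell<L$ once $J$ is large enough. Inserting Eqs. (22), (25) and (30) into Eq. (28) gives

$$
\|\Pi(A_B-A_{B'})\Psi\|^2\le C(\delta^2\nu+1)\,\ell^{-1/4}.\tag{31}
$$

Below the energy $E$, neighboring blocks therefore have almost the same phase.

### D. Iteration over scales

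By Eqs. (3) and (24), our choice of $E$ satisfies

$$
\ln^+\frac{\omega_c}E\le\ln^+\frac{\omega_c}U+C\sqrt\ell\,\big[\ln(\nu\ell)+c_0\alpha\nu\big].
$$

Since $d\ge1$ and $\ell^{-1/2}\ln(\nu\ell)\le C\sqrt\nu\,\ell^{-1/4}$, Eq. (21) becomes

$$
\|(1-\Pi)A_B\Psi\|^2\le C\big(c_0\nu+K\sqrt\nu\big)\ell^{-1/4},\qquad K=\frac{1+\ln^+(\omega_c/U)}\alpha+\frac U{\omega_c}.\tag{32}
$$

The $2^d$ vectors $\Pi A_B\Psi$ belonging to the cubes in $B^+$ have equal norms, and their average is $\Pi A_{B^+}\Psi$. Their common squared norm is the squared norm of this average plus their variance. Equations (31) and (32) therefore give the recursion

$$
p_\ell\le p_{2\ell}+C\big(\delta^2\nu+c_0\nu+K\sqrt\nu+1\big)\ell^{-1/4}.\tag{33}
$$

For $h\ge U/L$, Eq. (19) bounds the largest scale by $p_L\le C\nu^{3/4}L^{-1/4}$. Summing the geometric series over the scales from $\ell$ to $L$, we find

$$
p_\ell\le C\big(\delta^2+c_0+K\nu^{-1/2}+\nu^{-1/4}\big)\,\nu\,\ell^{-1/4}.\tag{34}
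$$

We take first $\delta$ small, then $c_0$ small, and finally $\nu_0$ large, so that the right-hand side is at most $\tfrac12\delta\nu\ell^{-1/4}$. Since $K$ decreases with $\alpha$, the constant $\nu_0$ can be chosen nonincreasing in $\alpha$.

It remains to remove the assumption (22). For fixed $L$ and $J$, the function

$$
X(h)=\max_\ell\frac{p_\ell\,\ell^{1/4}}{\delta\nu}
$$

is continuous on $[U/L,U]$, because the ground state is isolated and nondegenerate. We have shown that $X(h)\le1$ implies $X(h)\le1/2$. For large $\nu_0$, Eq. (19) gives $X(U)\le1/2$. By continuity, $X(h)\le1/2$ on the whole interval. Equation (22) therefore holds, and Eqs. (9), (16) and (23) prove Result 1.

Results 1 and 2 together show that there is a phase transition. Fix $\mu$ between two atomic level crossings, and a damping so weak that $\Sigma_0\chi_g<1$. Then $m_*=0$ on an interval of small $t$, whereas Eq. (3) holds and $m_*>0$ for all large $t$. Similarly, fix $t>0$ with $2dt\chi_g<1$. Then $m_*=0$ for small $\alpha$ and $m_*>0$ for large $\alpha$. In neither case can $m_*$ be an analytic function of the control parameter.

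## VI. Compressibility

We finally prove Result 3 with a Bogoliubov inequality. Let $\mathcal N=\sum_xn_x-L^d\rho$. Second-order perturbation theory and the Cauchy-Schwarz inequality give, for any real anti-Hermitian $T$,

$$
\frac{\partial\rho}{\partial\mu}=\frac2{L^d}\langle\mathcal N\Psi,H^{-1}\mathcal N\Psi\rangle\ge\frac2{L^d}\frac{\langle\mathcal N\Psi,T\Psi\rangle^2}{\langle T\Psi,HT\Psi\rangle}.\tag{35}
$$

Put $\bar\lambda^2=\sum_j\lambda_j^2\ge\alpha\omega_c^2/2\pi$ and $\bar b_x=\sum_j\lambda_jb_{xj}/\bar\lambda$, and define $\bar c_x$ in the same way. We choose $T=\sum_x(a_x^\dagger\bar b_x-\bar b_x^\dagger a_x)$, so that $\langle\mathcal N\Psi,T\Psi\rangle=L^d\langle a_x^\dagger\bar b_x\rangle$. Equations (7) and (8) and Jensen's inequality give

$$
\langle a_x^\dagger\bar b_x\rangle\ge\bar\lambda\,\langle a_x\Psi,(H+\omega_c)^{-1}a_x\Psi\rangle\ge\frac{\bar\lambda\rho}{2U+\omega_c}.\tag{36}
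$$

Moreover, Eq. (8) implies $\rho\ge\mu/2U$.

The denominator in Eq. (35) is the coefficient of $s^2$ in $\langle e^{-sT}He^{sT}\rangle$, and $e^{sT}$ rotates $a_x$ into $\bar b_x$ on every site. The bath energy contributes, per site,

$$
\sum_j\omega_j\Big[\frac{\lambda_j^2}{\bar\lambda^2}\rho-\frac{\lambda_j}{\bar\lambda}\langle b_{xj}^\dagger\bar b_x\rangle\Big]\le\omega_c\rho.
$$

The remaining contribution per site consists of a fixed number of terms with coefficients bounded by a constant times $U+\mu+t+h+\bar\lambda$. These terms are at most quadratic in $a$, $\bar b$ and $\bar c$, or quartic in $a_x$ and $\bar b_x$.

By Eq. (7), $\|\bar b_x\Psi\|^2$ and $\|\bar c_x\Psi\|^2$ are at most $C\alpha(\rho+1)$. The density is bounded by Eq. (9), and the quartic terms are then bounded by Eq. (17). Hence $\langle T\Psi,HT\Psi\rangle\le C'L^d$, with $C'$ uniform in the sense of Result 3. We conclude that

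$$
\frac{\partial\rho}{\partial\mu}\ge\frac{\alpha\,\omega_c^2\mu^2}{4\pi C'U^2(2U+\omega_c)^2}.\tag{37}
$$

After integration over $\mu$, this bound survives the limits $J\to\infty$, $L\to\infty$ and $h\to0$. The density therefore has no plateau for any $\alpha>0$. The bound is linear in $\alpha$, like the compressibility that Ref. [4] found at weak damping in the random-phase approximation.

## VII. Conclusion and outlook

We have proved that the Bose-Hubbard model with a local Ohmic bath has a condensed phase in every dimension, and a disordered phase that contains the lobes of the random-phase approximation. Both phases are compressible. This confirms without approximation the finding of Ref. [4] that the true Mott insulator is lost. It also shows that the inference of a crossover fails for this model, because the two phases are still distinguished by their symmetry. In one dimension it proves the existence of the dissipation-induced order seen in Ref. [8].

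Result 1 also limits the size of the lobes. Without the bath, the argument of Sec. III shows that the $g$th lobe extends at least to a hopping of order $U/g$. With any fixed nonzero damping, a disordered phase at large filling $\nu$ is confined to $t<Ue^{-c_0\alpha\nu}$.

Several questions remain open. Our constants are not optimized, and the proof of condensation needs a large filling. In particular, we have not proved the prediction [5,8,9] that arbitrarily weak damping orders the Luttinger liquid at fixed filling and hopping. Nor have we shown that there is only one transition, or that it is continuous. For a comparison with photon experiments it would also be important to include the spatial structure of the self-energy, the saturation of the dye, and a nonzero temperature.

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

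[2] M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch, and I. Bloch, Nature **415**, 39 (2002).

[3] J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature **468**, 545 (2010).

[4] A.-W. de Leeuw, O. Onishchenko, R. A. Duine, and H. T. C. Stoof, arXiv:1412.5933.

[5] M. A. Cazalilla, F. Sols, and F. Guinea, Phys. Rev. Lett. **97**, 076401 (2006).

[6] A. M. Lobos, A. Iucci, M. Müller, and T. Giamarchi, Phys. Rev. B **80**, 214515 (2009).

[7] M. V. Feigel'man and A. I. Larkin, Chem. Phys. **235**, 107 (1998).

[8] A. L. S. Ribeiro, P. McClarty, P. Ribeiro, and M. Weber, arXiv:2311.07683.

[9] M. A. Cazalilla, arXiv:2605.30746.

[10] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[11] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[12] R. Fernández, J. Fröhlich, and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

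[13] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprints (2026), github.com/openai/math.

[14] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[15] C. Rayudu and J. Takahashi, arXiv:2607.10765; D. Wei, arXiv:2609.26802.

[16] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[17] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[18] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[19] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[20] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).
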